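\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{A short proof of sharp regularity for degenerate \\ two-phase free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp $C^{1,\alpha}$ estimate of Leit\~ao, de Queiroz and
Teixeira for minimizers of heterogeneous two-phase functionals governed by the
$p$-Laplacian. We observe that the classical $C^{1,\alpha_p}$ estimate for a $p$-harmonic
function survives the subtraction of any affine function. It is then enough to know that a
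minimizer is close in $L^p$ to its $p$-harmonic replacements. No preliminary $L^\infty$ or
energy bound for the minimizer is needed, and no decay estimate for the mean oscillation of
gradients is quoted. The same argument gives the Log-Lipschitz estimate in the limiting
case $\gamma=0$.

\medskip
\noindent{\sc keywords}: two-phase problems, $p$-Laplacian, sharp gradient estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb R^n$, exponents $2\le p<\infty$ and
$n\le q\le\infty$, a source $f\in L^q(\Omega)$ and a boundary datum
$\varphi\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. This note concerns the interior
regularity of solutions to
\begin{equation}\label{problem}
  \mathcal J_\gamma(v):=\int_\Omega\big(|\nabla v|^p+F_\gamma(v)+f(X)\,v\big)\,dX
  \longrightarrow\min,\qquad v\in\varphi+W^{1,p}_0(\Omega).
\end{equation}
Here $0\le\lambda_-<\lambda_+<\infty$ are constants and
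\[
  F_\gamma(v):=\lambda_+(v^+)^\gamma+\lambda_-(v^-)^\gamma\quad(0<\gamma\le1),\qquad
  F_0(v):=\lambda_+\chi_{\{v>0\}}+\lambda_-\chi_{\{v\le0\}}.
\]

\medskip

The family runs from obstacle problems, $\gamma=1$, to problems of jets and cavities,
$\gamma=0$, see \cite{ACF}. In between, for $p=2$ and $f=0$, the optimal regularity goes
back to Phillips \cite{Ph} and to Giaquinta and Giusti \cite{GG1,GG2}. For $p>2$ the
operator $\Delta_p h=\Div(|\nabla h|^{p-2}\nabla h)$ imposes a limitation of its own, since
$p$-harmonic functions obey interior $C^{1,\alpha_p}$ estimates only for certain exponents
$\alpha_p=\alpha_p(n,p)\in(0,1)$. Throughout, $\alpha_p$ is any such exponent, see
Theorem~\ref{thm p-harm}. The potential and the source contribute the exponent
\begin{equation}\label{beta}
  \beta:=\min\Big\{\frac{\gamma}{p-\gamma},\ \frac{1-n/q}{p-1}\Big\}.
\end{equation}
Leit\~ao, de Queiroz and Teixeira \cite[Theorem 1.1]{LQT} showed that there are no other
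obstructions.

\begin{theorem}[$C^{1,\alpha}$ estimates]\label{thm 1}
Let $0<\gamma\le1$ and $q>n$, and let $u$ solve \eqref{problem}. If $\beta<\alpha_p$, put
$\alpha=\beta$; otherwise let $\alpha$ be any number in $(0,\alpha_p)$. Then
$u\in C^{1,\alpha}_{\rm loc}(\Omega)$, and for each $\Omega'\Subset\Omega$,
\[
  \|u\|_{C^{1,\alpha}(\Omega')}\le C .
\]
The constant depends only on $n$, $p$, $q$, $\gamma$, $\lambda_\pm$,
$\|\varphi\|_{L^\infty(\Omega)}$, $\|f\|_{L^q(\Omega)}$, $\alpha_p-\alpha$, and on the
domains through $|\Omega|$ and $\dist(\Omega',\partial\Omega)$.
\end{theorem}

Their second result \cite[Theorem 1.2]{LQT} treats the borderline case.

\begin{theorem}[Log-Lipschitz estimates]\label{thm 2}
Let $\gamma=0$ and $q=n$, and let $u$ solve \eqref{problem}. For each
$\Omega'\Subset\Omega$,
\[
  |u(X)-u(Y)|\le C\,|X-Y|\,\big(1+\big|\log|X-Y|\big|\big),\qquad X\ne Y\in\Omega',
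\]
where $C$ depends only on $n$, $p$, $\lambda_\pm$, $\|\varphi\|_{L^\infty(\Omega)}$,
$\|f\|_{L^n(\Omega)}$, $|\Omega|$ and $\dist(\Omega',\partial\Omega)$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm 1}. Theorem~\ref{thm 2} will
follow in a few more lines.

\medskip

The proof in \cite{LQT} works with gradients. It first bounds $u$ in $L^\infty$, by a
level set argument of De Giorgi type, and in $W^{1,p}$. It then quotes Lieberman's decay
estimate \cite[Lemma 5.1]{Lie} for the mean oscillation of the gradient of a $p$-harmonic
function, transfers this decay to $\nabla u$, and concludes with an iteration lemma and
Campanato's embedding. For $\gamma=0$ it goes on to the Fefferman--Stein decomposition of
BMO. Alamri and Urbano \cite{AU} recently treated $1<p<\infty$ and $0<\gamma<p$, with $f=0$.
For $p\ge2$ they too pass through $L^\infty$ and energy bounds and a quoted oscillation
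decay. The short proof of Ma \cite{Ma} concerns $p=2$, $f=0$ and $u\ge0$, and it uses the
sign of $u$.

\medskip

We work instead with the values of $u$, and we use two facts.
\begin{itemize}
\item[(i)] If $h$ is $p$-harmonic and $\ell$ is affine, then $h-\ell$ obeys the same
$C^{1,\alpha_p}$ estimate as $h$, as it would if $\Delta_p$ were linear
(Lemma~\ref{affine lemma}).
\item[(ii)] On any open set of measure $\rho^n$, the minimizer differs from its
$p$-harmonic replacement by at most $C\rho^{1+\beta}$ in $L^p$ mean
(Lemma~\ref{comparison}).
\end{itemize}
Applied to $\Omega$ itself, (ii) bounds $u$ in $L^p$, and this is the only a priori bound
required. Applied to shrinking concentric balls, (i) and (ii) show that the tangent planes of
the replacements converge geometrically to a tangent plane of $u$. Two regularity
results are quoted: the estimate that defines $\alpha_p$, and the linear Schauder estimate.
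In particular the exponent in the conclusion is directly the H\"older exponent of
$p$-harmonic gradients. An argument based on Lieberman's lemma produces the exponent of
that lemma, and the two must still be identified; see Remark~\ref{rmk exponent}.

\medskip

Several ideas are borrowed. The comparison behind (ii), and with it the exponent
$\beta$, is that of \cite{GG1,GG2,LQT}; we shorten it and use it at the scale of $\Omega$ as
well. Iterated affine approximation is the method of Campanato \cite{Cam} and Caffarelli
\cite{Caf}. The proof of (i) separates small slopes from large ones, for which the equation
is uniformly elliptic. This is a familiar device for degenerate equations, see
\cite{IS,ATU,AZ}, and \cite{MWZ} for a recent compactness version that is uniform in the
slope. Our contribution is to use the device once, on $p$-harmonic functions alone, in
the form (i). The minimizer then needs no case distinction and no preliminary regularity
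theory.

\medskip

Section~\ref{s pre} states the quoted results and proves (i), and Section~\ref{s comp}
proves (ii). Theorems~\ref{thm 1} and~\ref{thm 2} are deduced in Sections~\ref{s sharp}
and~\ref{s log}.

\section{Preliminaries on $p$-harmonic functions}\label{s pre}

We write $\|v\|_{C^{1,\sigma}}=\sup|v|+\sup|\nabla v|+[\nabla v]_{C^{0,\sigma}}$, and we
denote the $L^p$ mean over a set $D$ by
\[
  \|v\|_D:=\Big(\fint_D|v|^p\,dX\Big)^{1/p}.
\]
A $p$-harmonic function in $D$ is a weak solution $h\in W^{1,p}(D)$ of $\Delta_ph=0$. The
first classical result fixes the meaning of $\alpha_p$.

\begin{theorem}[$p$-harmonic functions, \cite{Ur,DiB,Lew,To}]\label{thm p-harm}
There are $\alpha_p\in(0,1)$ and $C$, depending only on $n$ and $p$, such that every
$p$-harmonic function $h$ in $B_1$ satisfies
\[
  \|h\|_{C^{1,\alpha_p}(B_{1/2})}\le C\|h\|_{B_1}.
\]
\end{theorem}

The second is \cite[Theorem 8.32]{GT}, with the supremum on its right-hand side replaced by
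an integral norm in the usual way \cite[Theorem 8.17]{GT}.

\begin{theorem}[Schauder estimate]\label{thm Schauder}
Let $0<\sigma<1$, and let $A$ be a symmetric matrix field with $A\ge\mu I$, $\mu>0$, and
$\|A\|_{C^{0,\sigma}(B_{1/2})}\le M$. If $w\in C^{1,\sigma}(B_{1/2})$ is a weak solution of
$\Div(A\nabla w)=0$ in $B_{1/2}$, then
\[
  \|w\|_{C^{1,\sigma}(B_{1/4})}\le C(n,p,\sigma,\mu,M)\,\|w\|_{B_{1/2}}.
\]
\end{theorem}

The point of the next lemma is that its constant does not depend on the slope of $\ell$.

\begin{lemma}[Subtracting an affine function]\label{affine lemma}
There is $C_1=C_1(n,p)$ such that, for every $p$-harmonic function $h$ in $B_1$ and every
affine function $\ell$,
\[
  \|h-\ell\|_{C^{1,\alpha_p}(B_{1/4})}\le C_1\|h-\ell\|_{B_1}.
\]
\end{lemma}

\begin{proof}
Subtracting $\ell(0)$ from both functions, we may assume $\ell(X)=\xi\cdot X$. Put
$w=h-\ell$. Theorem~\ref{thm p-harm} and the triangle inequality give
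\begin{equation}\label{crude}
  \|w\|_{C^{1,\alpha_p}(B_{1/2})}\le C_0\big(\|w\|_{B_1}+|\xi|\big),\qquad C_0=C_0(n,p).
\end{equation}
By the Arzel\`a--Ascoli theorem, a bounded sequence in $C^{1,\alpha_p}(B_{1/2})$ that tends
to zero in $L^p$ tends to zero in $C^1$. Hence there is $\delta=\delta(n,p)\in(0,1)$ such
that, for any function $v$,
\begin{equation}\label{delta}
  \|v\|_{C^{1,\alpha_p}(B_{1/2})}\le2C_0\ \text{ and }\ \|v\|_{B_1}<\delta
  \quad\Longrightarrow\quad|\nabla v|\le\tfrac12\ \text{ in }B_{1/2}.
\end{equation}

If $\|w\|_{B_1}\ge\delta|\xi|$, the lemma follows from \eqref{crude}. Otherwise we divide
$h$ and $\ell$ by $|\xi|$, so that $|\xi|=1$ and $\|w\|_{B_1}<\delta$. By \eqref{crude} and
\eqref{delta}, $|\nabla w|\le\frac12$ in $B_{1/2}$. Let $a(z)=|z|^{p-2}z$. Since $a(\xi)$ is
constant,
\[
  0=\Div\big(a(\xi+\nabla w)-a(\xi)\big)=\Div(A\nabla w)\ \text{ in }B_{1/2},\qquad
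  A:=\int_0^1Da(\xi+t\nabla w)\,dt .
\]
On the ball $\{|z-\xi|\le\frac12\}$, the symmetric matrix $Da(z)$ is bounded and Lipschitz,
with constants depending only on $n$ and $p$, and $Da(z)\ge|z|^{p-2}I\ge2^{2-p}I$. Thus
$A\ge2^{2-p}I$ and, by \eqref{crude}, $\|A\|_{C^{0,\alpha_p}(B_{1/2})}\le C(n,p)$.
Theorem~\ref{thm Schauder} now gives the claim.
\end{proof}

We shall use the lemma in rescaled form. Let $h$ be $p$-harmonic in $B_r(X)$, let $T$ be its
first order Taylor polynomial at $X$, and let $\ell$ be affine. Since $T-\ell$ is the Taylor
polynomial of $h-\ell$, we have, for $0<\theta\le\frac14$,
\begin{align}
  \|h-T\|_{B_{\theta r}(X)}&\le C_1\theta^{1+\alpha_p}\|h-\ell\|_{B_r(X)},\label{remainder}\\
  |(T-\ell)(X)|+r|\nabla(T-\ell)|&\le C_1\|h-\ell\|_{B_r(X)}.\label{coefficients}
\end{align}

\section{Comparison and $L^p$ bounds of minimizers}\label{s comp}

From now on $u$ solves \eqref{problem}, with $0\le\gamma\le1$ and $q\ge n$. For a nonempty
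open set $D\subset\Omega$, let $h_D$ be the $p$-harmonic replacement of $u$ in $D$, that is,
the unique minimizer of $\int_D|\nabla v|^p\,dX$ in $u+W^{1,p}_0(D)$. The next lemma is the
only place where the minimality of $u$ is used.

\begin{lemma}[Distance to the replacement]\label{comparison}
With $\rho=|D|^{1/n}$ and $\beta$ as in \eqref{beta},
\[
  \|u-h_D\|_D\le C\rho^{1+\beta},
\]
where $C$ depends only on $n$, $p$, $q$, $\gamma$, $\lambda_\pm$, $\|f\|_{L^q(\Omega)}$ and
$|\Omega|$.
\end{lemma}

\begin{proof}
Put $h=h_D$, $w=u-h\in W_0^{1,p}(D)$ and $s=\|\nabla w\|_D$. Poincar\'e's inequality
\cite[(7.44)]{GT} gives $\|w\|_D\le C\rho s$, so it suffices to show that $s\le C\rho^\beta$.

Since $p\ge2$, any $y,z\in\mathbb R^n$ satisfy Clarkson's inequality
\[
  \Big|\frac{y-z}2\Big|^p+\Big|\frac{y+z}2\Big|^p
  \le\Big(\frac{|y|^2+|z|^2}2\Big)^{p/2}\le\frac{|y|^p+|z|^p}2 .
\]
Take $y=\nabla u$, $z=\nabla h$ and average over $D$. The $p$-energy of $\frac12(u+h)$ is at
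least that of $h$, which gives the first inequality in
\[
  2^{1-p}s^p\le\fint_D\big(|\nabla u|^p-|\nabla h|^p\big)\,dX
  \le\fint_D\big(F_\gamma(h)-F_\gamma(u)-fw\big)\,dX .
\]
The second holds because $h$, extended by $u$ outside $D$, competes in \eqref{problem}.

By the subadditivity of $t\mapsto t^\gamma$, we have
$|F_\gamma(h)-F_\gamma(u)|\le(\lambda_++\lambda_-)|w|^\gamma$. This is also true for
$\gamma=0$, with $t^0:=1$. The mean of $|w|^\gamma$ is at most
$\|w\|_D^\gamma\le C(\rho s)^\gamma$. For the source, H\"older's inequality and the Sobolev
inequality $\|w\|_{L^{n/(n-1)}(D)}\le\|\nabla w\|_{L^1(D)}$ give
\[
  \fint_D|fw|\,dX\le\|f\|_{L^n(D)}\fint_D|\nabla w|\,dX\le\|f\|_{L^q(\Omega)}\,\rho^{1-n/q}s .
\]
Altogether,
\[
  s^p\le C(\rho s)^\gamma+C\rho^{1-n/q}s .
\]
One of the two terms on the right is at least $s^p/2$. Hence
$s\le C\rho^{\gamma/(p-\gamma)}$ or $s\le C\rho^{(1-n/q)/(p-1)}$. As
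$\rho\le|\Omega|^{1/n}$, either inequality implies $s\le C\rho^\beta$.
\end{proof}

Let us take $D=\Omega$. Truncation at the levels $\pm\|\varphi\|_{L^\infty(\Omega)}$
preserves the class $\varphi+W^{1,p}_0(\Omega)$ and does not increase the $p$-energy. By
uniqueness, $|h_\Omega|\le\|\varphi\|_{L^\infty(\Omega)}$, and the lemma yields
\begin{equation}\label{Lp bound}
  \|u\|_\Omega\le\|\varphi\|_{L^\infty(\Omega)}+C .
\end{equation}

\section{Sharp $C^{1,\alpha}$ estimates}\label{s sharp}

Fix $\Omega'\Subset\Omega$, which we may assume open, and an exponent $\alpha$ with
\[
  0\le\alpha\le\beta,\qquad\alpha<\alpha_p .
\]
The value $\alpha=0$ is allowed for the sake of Section~\ref{s log}. Choose
$\theta\in(0,\frac14]$ so that $C_1\theta^{\alpha_p-\alpha}\le\frac12$, and set
\[
  r_0=\min\{1,\dist(\Omega',\partial\Omega)\},\qquad r_k=\theta^kr_0 .
\]
The constants $C$ and $K$ below depend only on the quantities listed in
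Theorem~\ref{thm 1}. They do not depend on $k$ or on the points of $\Omega'$.

\begin{proposition}[Approximate gradients]\label{prop}
After modification on a null set, $|u|\le C$ in $\Omega'$, and there are maps
$\xi_k\colon\Omega'\to\mathbb R^n$, $k\ge0$, with
\begin{equation}\label{increments}
  \xi_0=0,\qquad|\xi_{k+1}-\xi_k|\le Cr_k^\alpha,
\end{equation}
such that, whenever $X,Y\in\Omega'$ and $|X-Y|\le r_k$,
\begin{equation}\label{two points}
  |u(Y)-u(X)-\xi_k(X)\cdot(Y-X)|+r_k\,|\xi_k(X)-\xi_k(Y)|\le Cr_k^{1+\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $X\in\Omega'$ and write $D_k=B_{r_k}(X)$ and $h_k=h_{D_k}$. Define affine functions
$\ell_k=\ell_k^X$ by letting $\ell_0=0$ and letting $\ell_{k+1}$ be the first order Taylor
polynomial of $h_k$ at $X$. Put
\[
  \xi_k(X)=\nabla\ell_k,\qquad e_k=r_k^{-1-\alpha}\|u-\ell_k\|_{D_k}.
\]
Lemma~\ref{comparison} gives $\|u-h_k\|_{D_k}\le Kr_k^{1+\alpha}$, and therefore
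$\|h_k-\ell_k\|_{D_k}\le(e_k+K)r_k^{1+\alpha}$. By \eqref{remainder},
\begin{align*}
  \|u-\ell_{k+1}\|_{D_{k+1}}
  &\le\theta^{-n/p}\|u-h_k\|_{D_k}+\|h_k-\ell_{k+1}\|_{D_{k+1}}\\
  &\le\big(\theta^{-n/p}K+C_1\theta^{1+\alpha_p}(e_k+K)\big)\,r_k^{1+\alpha}.
\end{align*}
Dividing by $r_{k+1}^{1+\alpha}$ and recalling the choice of $\theta$, we get
\[
  e_{k+1}\le\tfrac12e_k+C .
\]
Since $e_0\le C$ by \eqref{Lp bound}, the sequence $e_k$ is bounded. Together with
\eqref{coefficients}, this gives
\begin{equation}\label{one point}
  \|u-\ell_k\|_{D_k}+|(\ell_{k+1}-\ell_k)(X)|+r_k|\nabla(\ell_{k+1}-\ell_k)|\le Cr_k^{1+\alpha}.
\end{equation}
In particular \eqref{increments} holds, and $\ell_k(X)$ converges. As $\ell_k(X)$ is the mean
of $\ell_k$ over $D_k$, the limit equals $u(X)$ at every Lebesgue point of $u$. We redefine
$u(X)$ as this limit for all $X\in\Omega'$. Summing a geometric series,
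\begin{equation}\label{value}
  |u(X)-\ell_k^X(X)|\le Cr_k^{1+\alpha},
\end{equation}
and the case $k=0$ says that $|u|\le C$.

Now let $|X-Y|\le r_k$ and $m=\ell_k^X-\ell_k^Y$. The ball $B$ of radius $r_k/2$ centered at
$\frac12(X+Y)$ lies in both $B_{r_k}(X)$ and $B_{r_k}(Y)$, so $\|m\|_B\le Cr_k^{1+\alpha}$ by
\eqref{one point}. All norms on the space of affine functions are equivalent, and
$Y\in\overline B$. Hence, by scaling,
\[
  |m(Y)|+r_k|\nabla m|\le C\|m\|_B\le Cr_k^{1+\alpha}.
\]
This and \eqref{value} prove \eqref{two points}, because $\nabla m=\xi_k(X)-\xi_k(Y)$ and
\[
  u(Y)-u(X)-\xi_k(X)\cdot(Y-X)=\big(u-\ell^Y_k\big)(Y)-\big(u-\ell_k^X\big)(X)-m(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 1}]
Here $\alpha>0$. By \eqref{increments}, $\xi_k$ converges to a map $\xi$ with
$|\xi-\xi_k|\le Cr_k^\alpha$; in particular $|\xi|\le C$. Given $X,Y\in\Omega'$ with
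$0<|X-Y|\le r_0$, choose $k$ such that $\theta r_k<|X-Y|\le r_k$. Then \eqref{two points}
gives
\[
  |u(Y)-u(X)-\xi(X)\cdot(Y-X)|\le C|X-Y|^{1+\alpha},\qquad|\xi(X)-\xi(Y)|\le C|X-Y|^\alpha .
\]
The first inequality shows that $u$ is differentiable, with $\nabla u=\xi$. The second
extends to $|X-Y|>r_0$ because $|\xi|\le C$. Since also $|u|\le C$, we conclude that
$\|u\|_{C^{1,\alpha}(\Omega')}\le C$.
\end{proof}

\begin{remark}\label{rmk exponent}
In \cite{LQT} the symbol $\alpha_p$ stands both for the exponent of Theorem~\ref{thm p-harm}
and for the exponent $\sigma\in(0,1)$ in Lieberman's estimate for $p$-harmonic functions,
\[
  \|\nabla h-(\nabla h)_{B_r}\|_{B_r}\le C(r/R)^\sigma\,\|\nabla h-(\nabla h)_{B_R}\|_{B_R},
  \qquad0<r\le R,
\]
where $(\cdot)_B$ is the average over $B$. By Campanato's theorem and Caccioppoli's
inequality, any such $\sigma$ is admissible in Theorem~\ref{thm p-harm}. So our proof covers
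both readings. (They are in fact equivalent: apply Lemma~\ref{affine lemma} and Poincar\'e's
inequality with $\ell(X)=(h)_{B_1}+(\nabla h)_{B_1}\cdot X$.)

One may also read $\alpha_p$ as the supremum $\bar\alpha$ of all admissible exponents,
attained or not. Given $\alpha<\bar\alpha$, it suffices to run the proof with the admissible
exponent $\frac12(\alpha+\bar\alpha)$. By \cite{STU}, this supremum is unchanged if one asks
only for H\"older continuity of $p$-harmonic gradients, without a uniform estimate.
\end{remark}

\section{The Log-Lipschitz estimate}\label{s log}

When $\gamma=0$ we have $\beta=0$. The approximate gradients need no longer converge, but
they grow at most linearly in $k$.

\begin{proof}[Proof of Theorem~\ref{thm 2}]
Apply Proposition~\ref{prop} with $\alpha=0$. By \eqref{increments}, $|\xi_k|\le Ck$. If
$\theta r_k<|X-Y|\le r_k$, then \eqref{two points} gives
\[
  |u(X)-u(Y)|\le C(1+k)\,|X-Y| .
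\]
Moreover $k\le\big|\log|X-Y|\big|$, because $|X-Y|\le4^{-k}$. If $|X-Y|>r_0$, the estimate
follows from $|u|\le C$.
\end{proof}

\end{document}
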